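# Action differences force periodic orbits: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and Xia stated that an area-preserving diffeomorphism of the annulus or disk has infinitely many periodic orbits if two of its invariant measures have different actions. They also stated that every period larger than the reciprocal of the action difference occurs. We give a short elementary proof of the first assertion, for all $C^1$ maps and all invariant measures, with no boundary condition. The second assertion is false. We give a counterexample and a corrected statement.

## 1. Introduction

Let $f$ be an area-preserving $C^1$ diffeomorphism, isotopic to the identity, of the annulus $\mathbb A=\mathbb R/\mathbb Z\times[0,1]$ or of the closed unit disk $\mathbb D$. Let $\beta$ be a primitive of the normalized area form, with $\beta=y\,dx$ on $\mathbb A$. The *action function* $g$ is defined up to a constant by $dg=f^*\beta-\beta$. The *action* of an invariant probability measure is $\mathcal A(\mu)=\int g\,d\mu$. For two such measures put
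$$\Delta=|\mathcal A(\mu_1)-\mathcal A(\mu_2)|.$$
On the disk, $\Delta$ does not depend on $\beta$.

The main theorem of Deng and Xia [DX, Theorem 1] asserts that if $\Delta>0$, then:

* **(I)** $f$ has infinitely many periodic orbits.
* **(II)** For every integer $q>1/\Delta$, there are two distinct periodic orbits of period $q$, and $q$ is their least period if it is prime. In particular, there are two fixed points if $\Delta>1$.

This theorem cannot be proved as printed, because (II) is false. We prove (I) in full, disprove (II), and replace it.

**Theorem A.** *On the annulus and on the disk, if $\Delta>0$ then $f$ has infinitely many periodic orbits.*

**Proposition B.** *For every integer $k\ge2$ and every $\Delta_0>0$, there is a smooth $f$ on $\mathbb A$, with two invariant measures satisfying $\Delta=\Delta_0$, all of whose periods are multiples of $k$. The same holds on $\mathbb D$, apart from a single fixed point.*

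**Corollary C.** *Suppose $\Delta>0$. There is an integer $k\ge1$ such that:*

1. *all periods are multiples of $k$, apart from one fixed point in the case of the disk;*
2. *for every sufficiently large multiple $q$ of $k$, there are at least two orbits of least period $q$.*

*On the annulus, $k\le\max\{1,\,2L/\Delta\}$. Here $L$, defined in §2, measures how much $Df$ turns tangent vectors.*

### Previous results

The proof in [DX] passes through a lemma that Proposition B contradicts (see §5), so it does not establish (I).

Classical theorems of Franks, which do not involve the action, reduce (I) to the following statement: *if all invariant measures have the same irrational rotation number, then they all have the same action.* Such maps are called irrational pseudo-rotations, and the problem about actions lies entirely in this case.

For the area measure on the disk, the statement follows from work of Hutchings [Hu] and Pirnapasov [P], based on embedded contact homology. Weiler [W] proved an annulus analogue of Hutchings' theorem. Le Calvez [LC] gave a finite-dimensional proof on the disk.

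The best result I know for arbitrary measures is due to Bechara Senior, Le Calvez and Pirnapasov [BLP]. It covers $C^1$ pseudo-rotations of the disk that are $C^1$-conjugate to a rotation on the boundary. It is still quoted with a boundary hypothesis in the recent paper [ACPS], which proves a converse. Its proof rests on the construction in [LC]. One extends the map to the plane, decomposes it using generating functions, and finds invariant disks for gradient flows in spaces of growing dimension. These disks give foliations by Brouwer lines, whose winding must be bounded with a constant independent of the rational approximation.

### What is new

We replace that construction with a direct proof of one inequality (Theorem D). If all invariant measures have rotation number $\alpha$, and $g$ vanishes on the lower boundary, then
$$|\mathcal A(\mu)|\le L\,(q\alpha-p)\qquad\text{whenever } q\ge 1 \text{ and } q\alpha-p>0 .$$
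The proof uses Green's formula, a short lemma on plane arcs, and the classification of compact surfaces. It also removes the boundary hypothesis from the action theorem of [BLP]. To my knowledge, the inequality, its proof, and the observation that (II) fails are new.

Several ingredients have precedents.

* Playing the small number $q\alpha-p$ against a linear winding bound is the strategy of [LC], which builds on Bramham [Br].
* The interpretation of action as average winding goes back to Fathi; see [GG, Be].
* Winding is compared with the turning of tangent vectors in [BR, Fl]. Our version uses Hopf's secant argument [Ho].
* Taking the quotient by an iterate is the usual renormalization construction, as in [Y].

The simplification comes from the order of limits. We fix $(p,q)$, choose an *arbitrary* chart on the quotient, and only then let time tend to infinity. The distortion of the chart disappears in the limit, so it never has to be controlled in terms of $(p,q)$.

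## 2. Setting

We work on $\mathbb A$. To accommodate the disk later, we allow $\beta=b(y)\,dx$, where $b$ is smooth and strictly increasing from $b(0)=0$ to $b(1)=1$. "Area" means the measure $dm=b'(y)\,dx\,dy$.

Let $\Sigma=\mathbb R\times[0,1]\subset\mathbb C$, let $T(w)=w+1$, and let $\tilde f$ be a lift of $f$ to $\Sigma$. Since $\beta$ vanishes on $\{y=0\}$, we may normalize $g=0$ there. Then $g_n=\sum_{j=0}^{n-1}g\circ\tilde f^j$ also vanishes there, and $dg_n=(\tilde f^n)^*\beta-\beta$.

**Rotation.** The rotation set $\operatorname{Rot}$ consists of the numbers $\int(x\circ\tilde f-x)\,d\mu$, where $\mu$ ranges over the invariant probability measures. It is a compact interval. If $\operatorname{Rot}=\{\alpha\}$, then
$$\delta_n:=\max_{0\le j\le n}\ \sup_\Sigma|x\circ\tilde f^j-x-j\alpha|=o(n).\tag{1}$$
Indeed, otherwise a weak limit of averages over long orbit segments would be an invariant measure with a different rotation number.

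We quote two theorems of Franks. They hold for every area-preserving homeomorphism of $\mathbb A$ isotopic to the identity.

* **(F1)** [Fr1, Fr2] Every reduced fraction $p/q\in\operatorname{Rot}$ is the rotation number of an orbit of least period $q$.
* **(F2)** [Fr3, Fr4] If there is a periodic point, then there are infinitely many interior periodic points.

**Turning.** Write $\operatorname{osc}=\sup-\inf$. All arguments of complex numbers are continuous branches. An *arc* is an injective $C^1$ path $c$ with $c'\neq0$. Put
$$\operatorname{turn}(c)=\operatorname{osc}\arg c'.$$
For an orientation-preserving local $C^1$ diffeomorphism $h:\Sigma\to\mathbb C$, put
$$\tau_h(w,v)=\arg\frac{Dh(w)v}{v}\qquad(v\neq0).$$
A continuous branch exists because $\Sigma$ is simply connected and $v\mapsto Dh(w)v/v$ has degree zero. It depends on $v$ only through its direction. The chain rule gives
$$\tau_{h_1\circ h_2}(w,v)=\tau_{h_1}\big(h_2(w),Dh_2(w)v\big)+\tau_{h_2}(w,v)+\text{const}.\tag{2}$$

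Translation by $T$ changes $\tau_{\tilde f}$ by a constant. This constant is zero, since $\tau_{\tilde f}(w,1)$ is constant along $\{y=0\}$. Hence
$$L:=\frac1{2\pi}\operatorname{osc}\tau_{\tilde f}<\infty .$$
By (2), $\operatorname{osc}\tau_{T^\ell\tilde f^n}\le2\pi Ln$ for all $n\ge1$ and $\ell\in\mathbb Z$.

## 3. The main estimate

**Lemma.** *If $c$ is an arc in $\mathbb C$ and $\zeta\notin c$, then $\operatorname{osc}\arg(c-\zeta)\le\operatorname{turn}(c)+\pi$.*

*Proof.* The path $u=\log(c-\zeta)$ is an arc, and
$$\arg(c-\zeta)=\operatorname{Im}u=\arg c'-\arg u'.$$
After passing to a subarc and reparametrizing, we may assume that $u$ is defined on $[0,1]$ and that $\operatorname{Im}u$ is smallest at $0$ and largest at $1$. The function
$$U(s,t)=\frac{u(t)-u(s)}{t-s},\qquad U(t,t)=u'(t),$$
is continuous and nonzero on the triangle $0\le s\le t\le1$. So it has a continuous argument there. On the sides $s=0$ and $t=1$ we have $\operatorname{Im}U\ge0$. These two sides join $(0,0)$ to $(1,1)$, so $|\arg u'(1)-\arg u'(0)|\le\pi$. Therefore $\operatorname{Im}u(1)-\operatorname{Im}u(0)\le\operatorname{turn}(c)+\pi$. ∎

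**Theorem D.** *Suppose $\operatorname{Rot}=\{\alpha\}$. Let $p$ and $q\ge1$ be integers with $\varepsilon:=q\alpha-p>0$. Then*
$$\sup|g_n|\le\varepsilon Ln+o(n).$$
*Consequently, $|\mathcal A(\mu)|\le\varepsilon L$ for every invariant probability measure $\mu$.*

*Proof.* Constants $C$ may depend on $f,p,q$ and on the chart chosen in Step 1. They do not depend on $n$ or on the points considered.

**Step 1. A quotient annulus of area at most $\varepsilon$.** Let $F=T^{-p}\tilde f^q$. By (1),
$$|x(F^jw)-x(w)-j\varepsilon|\le\delta_{q|j|}=o(|j|)\qquad(j\in\mathbb Z).\tag{3}$$
So $F$ generates a free, properly discontinuous action. Every orbit runs from $x=-\infty$ to $x=+\infty$, and hence meets
$$K=\{|x|\le M\},\qquad M=\sup|x\circ F-x|.$$
Thus $\Sigma/F$ is a compact orientable surface with fundamental group $\mathbb Z$, that is, an annulus. Identifying it with a round annulus gives a covering map
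$$\Phi:\Sigma\to\{1\le|\zeta|\le2\}$$
which is a local $C^1$ diffeomorphism and whose fibres are the $F$-orbits. We choose $\Phi$ to preserve orientation and to send $\{y=0\}$ to the unit circle.

Let $D\subset K$ be a Borel set meeting each $F$-orbit exactly once, for example at its last visit to $K$. The sets $D,FD,\dots,F^{n-1}D$ are disjoint and have equal area. By (3), they lie in a rectangle of width $n\varepsilon+o(n)$. Hence
$$m(D)\le\varepsilon .$$

Since $\Phi\circ F=\Phi$ and $\tau_F$ is bounded, (2) shows that applying $F$ to a tangent vector changes $\tau_\Phi$ by at most $C$. By (3), any point $w$ is carried into $K$ by some $F^j$ with $|j|\le C(1+|x(w)|)$. As $\tau_\Phi$ is bounded over $K$,
$$|\tau_\Phi(w,v)|\le C(1+|x(w)|).\tag{4}$$

**Step 2. An arc in the quotient.** For $z\in\Sigma$ with $y(z)>0$, consider the radial segment from the unit circle to $\Phi(z)$. Let $\sigma_z$ be its lift ending at $z$. By compactness, whenever $0\le x(z)\le1$,
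$$\sigma_z\subset\{|x|\le C\},\qquad\operatorname{turn}(\sigma_z)\le C,\qquad\Big|\int_{\sigma_z}\beta\Big|\le C.\tag{5}$$

It suffices to bound $g_n(z)$ for such $z$. Choose $\ell\in\mathbb Z$ so that $G=T^\ell\tilde f^n$ satisfies $0\le x(Gz)\le1$, and put
$$c=\Phi\circ G\circ\sigma_z .$$
The map $G$ commutes with $F$, so it induces a diffeomorphism of the round annulus. The path $c$ is the image of a radial segment under this diffeomorphism. In particular, **$c$ is an arc**.

By (1) and (5), $G\sigma_z$ lies in $\{|x|\le C+2\delta_n\}$. Adding the contributions of $\sigma_z$, $G$ and $\Phi$ to $\arg c'$, and using (4), we get
$$\operatorname{turn}(c)\le2\pi Ln+C(1+\delta_n).\tag{6}$$

**Step 3. Action as an integral of winding numbers.** Let $\Gamma$ be the loop that follows $G\sigma_z$, then follows $\sigma_{Gz}$ backwards, and closes up along $\{y=0\}$. We have $\int_{G\sigma_z}\beta-\int_{\sigma_z}\beta=g_n(z)$, and $\beta$ vanishes on $\{y=0\}$. So (5) gives
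$$\Big|g_n(z)-\int_\Gamma\beta\Big|\le C.\tag{7}$$

The loop $\Phi\Gamma$ consists of $c$, a straight segment, and a path in the unit circle. Seen from a point $\zeta\notin\Phi\Gamma$ with $|\zeta|>1$, each of the last two pieces subtends an angle at most $\pi$. The Lemma and (6) therefore give
$$|\operatorname{wind}(\Phi\Gamma,\zeta)|\le Ln+C(1+\delta_n).\tag{8}$$

For an interior point $w$ of $\Sigma$ with $\Phi(w)\notin\Phi\Gamma$, and hence for almost every $w$,
$$\operatorname{wind}(\Phi\Gamma,\Phi(w))=\sum_{j\in\mathbb Z}\operatorname{wind}(\Gamma,F^jw).$$
This is the argument principle. In $\Sigma$ minus the orbit of $w$, the loop $\Gamma$ is homologous to a sum of small circles around the points $F^jw$, with multiplicities $\operatorname{wind}(\Gamma,F^jw)$. The image of each circle winds once around $\Phi(w)$.

Now apply Green's formula, and use that the sets $F^jD$ partition $\Sigma$ and that $F$ preserves area:
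$$\Big|\int_\Gamma\beta\Big|=\Big|\int_\Sigma\operatorname{wind}(\Gamma,w)\,dm\Big|=\Big|\int_D\operatorname{wind}(\Phi\Gamma,\Phi(w))\,dm\Big|\le\varepsilon Ln+C(1+\delta_n).$$
The last inequality follows from (8) and $m(D)\le\varepsilon$. Together with (7) and (1), this proves the bound on $g_n$. Finally, $\mathcal A(\mu)=\frac1n\int g_n\,d\mu$ for every $n$. ∎

## 4. Proof of Theorem A

Suppose that $f$ has only finitely many periodic orbits. We show that all invariant measures have the same action.

**The annulus.** By (F2), there is no periodic point. By (F1), the interval $\operatorname{Rot}$ contains no rational number, so it is a single irrational $\alpha$. Then $q\alpha-p$ takes arbitrarily small positive values. By Theorem D, $g_n/n\to0$ uniformly, and every invariant measure has action $0$.

**The disk.** By Poincaré recurrence and Brouwer's plane translation theorem, $f$ has an interior fixed point. After a smooth area-preserving conjugation, which preserves action differences, this point is $0$.

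Blow it up using $P(x,y)=(1-y)e^{2\pi ix}$. We obtain a homeomorphism $\hat f$ of $\mathbb A$, acting on $\{y=1\}$ as $Df(0)$ acts on rays. It preserves the area defined by $b(y)=1-(1-y)^2$. It has finitely many interior periodic points, so as above its rotation set is a single irrational $\alpha$.

The primitive $r^2d\theta/2\pi$ pulls back to $dx-b(y)\,dx$. Thus the action function $g_{\mathbb D}$ of $f$, suitably normalized, is related to the action function $g$ of $\hat f$ by
$$g_{\mathbb D}\circ P=(x\circ\tilde f-x)-g,\tag{9}$$
where $\tilde f$ lifts $\hat f$.

If $f$ is $C^2$, then $\hat f$ is a $C^1$ diffeomorphism, and Theorem D gives $g_n/n\to0$ uniformly. If $f$ is only $C^1$, the same proof applies after the check near the puncture made in the Appendix. By (1) and (9), the Birkhoff averages of $g_{\mathbb D}$ converge uniformly to $\alpha$. Hence every invariant measure has action $\alpha$. ∎

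This uniform convergence is the action theorem of [BLP], now without a boundary hypothesis.

## 5. The periods

**Proof of Proposition B.** Let $R$ be the rigid rotation of $\mathbb A$ or $\mathbb D$ by $1/k$ of a turn. It cyclically permutes $k$ half-open sectors that partition $\mathbb A$, respectively $\mathbb D\setminus\{0\}$.

Choose a closed round disk $B$, with centre $z_0$ and radius $r_0$, in the interior of one sector. Let $\phi$ be a smooth nonincreasing function on $[0,r_0]$, equal to $1$ near $0$ and to $0$ near $r_0$. In polar coordinates about $z_0$, put
$$h(r,\theta)=(r,\theta+t\phi(r))$$
on $B$, and let $h$ be the identity elsewhere. Set $f=R\circ h$. This map is smooth, area-preserving and isotopic to the identity. It permutes the sectors exactly as $R$ does. So all its periods are multiples of $k$, except at the centre of $\mathbb D$.

Take $\beta$ rotation invariant. Then $dg=h^*\beta-\beta$, and we may take $g=0$ outside $B$. On $B$ we can write $\beta=a\,r^2d\theta+dS$, with a constant $a\ne0$. Hence, on $B$,
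$$g=S\circ h-S-at\int_r^{r_0}s^2\phi'(s)\,ds .\tag{10}$$
Since $h(z_0)=z_0$, the value $g(z_0)$ is a nonzero constant times $t$.

The orbit of $z_0$ has period $k$ and meets $B$ once, so its action is $g(z_0)/k$. A boundary orbit has action $0$. A suitable choice of $t$ gives $\Delta=\Delta_0$. ∎

For example, $k=2$ and $\Delta_0=100$ give an annulus map with no fixed point and no orbit of odd period. So (II) fails whether or not "period" means least period, and it fails for arbitrarily large primes.

**The gap in [DX].** These examples contradict Lemma 8 of [DX], which asserts (II) for two periodic orbits of common period $k$. Its proof finds a rotation interval for $f^k$ on a new annulus, obtained by blowing up a fixed point of $f^k$. The map $f$ need not act on that annulus, so the interval cannot be divided by $k$. The final closing argument in [DX] relies on this lemma to produce periods much smaller than $k$.

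**Proof of Corollary C.** We use one more quoted result, which is not needed for Theorem A.

> [LWY, Theorem 12] Let an area-preserving homeomorphism of $\mathbb A$, isotopic to the identity, have infinite order and a periodic point. Let $k$ be the greatest common divisor of its least periods. Then the number of interior orbits of least period $kn$ tends to infinity with $n$.

By Theorem A, $f$ has infinitely many periodic points. It has infinite order, because $f^n=\mathrm{id}$ would make $g_n$ constant and so give $\Delta=0$. Apply the quoted result to $f$, or to its blow-up $\hat f$ in the case of the disk. This proves assertions 1 and 2.

It remains to bound $k$ on the annulus. If $\operatorname{Rot}$ has nonempty interior, then (F1) gives orbits of every large prime period, so $k=1$. Otherwise $\operatorname{Rot}$ is a single reduced fraction. Its denominator divides every period, and is itself a period by (F1). So $\operatorname{Rot}=\{r/k\}$ with $\gcd(r,k)=1$. Choose $q\ge1$ and $p$ with $qr-pk=1$. Theorem D, with $\varepsilon=1/k$, gives $\Delta\le2L/k$. ∎

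**Remark.** Even when the integer in Corollary C is $1$, the threshold "sufficiently large" cannot depend on $\Delta$ alone. Take the annulus example above with $N$ sectors. By (10), the action of the area measure is a nonzero constant times $t$, so its difference from the boundary action can be prescribed. Now replace $R$ by a sufficiently close irrational rotation. The function $g$ is unchanged, and by compactness there is still no period below $N$. But $\operatorname{Rot}$ now contains an irrational number, so by the preceding proof the integer in Corollary C is $1$.

## Appendix. Disk maps that are only $C^1$

We keep the assumptions of the disk case in §4. Since $\alpha$ is irrational, $Df(0)$ has no real eigenvector, so it is conjugate in $SL_2(\mathbb R)$ to a rotation. Every element of $SL_2(\mathbb R)$ is the germ at $0$ of a smooth area-preserving diffeomorphism of $\mathbb D$: cut off a time-dependent quadratic Hamiltonian. We may therefore assume that $Df(0)$ is a rotation.

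Replace the strip by $\Sigma=\{y\ge0\}$, which covers $\mathbb D\setminus\{0\}$ by $w\mapsto e^{2\pi iw}$. Now $b(y)=1-e^{-4\pi y}$. The coordinate $x$ is unchanged, so (1) and (3) still hold and $M$ is finite. Since $f$ is $C^1$,
$$\tilde f(w)-w\to\alpha,\qquad D\tilde f(w)\to\mathrm{Id}\qquad\text{uniformly as }y\to\infty.\tag{11}$$
In particular, $L<\infty$.

The remaining uses of compactness in §3 were the existence of $\Phi$, the boundedness of $\tau_\Phi$ over $K$, and (5). We verify them for a chart with image $\{|\zeta|\ge1\}$. The outer radius played no role in the proof.

Put $E(w)=e^{-2\pi iw/\varepsilon}$. Choose a smooth compactly supported function $\kappa$ with $\sum_j\kappa(x+j\varepsilon)=1$, and define the $F$-invariant function
$$\Phi_0(w)=\sum_{j\in\mathbb Z}\kappa\big(x(F^jw)\big)\,E(F^jw).$$
On each half-strip $\{|x|\le A\}$, only finitely many terms contribute, by (3). By (11), $\Phi_0/E\to1$ in $C^1$ there as $y\to\infty$. So, high in each half-strip,
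$$\Phi_0=E\circ\Psi,\qquad\Psi-\mathrm{id}\to0\ \text{ in }C^1,\qquad\Psi\circ F=\Psi+\varepsilon.\tag{12}$$

In particular, $\Psi$ is injective high in each half-strip. If two high points $w,w'\in K$ have the same image under $\Phi_0$, then $\Psi(w')=\Psi(w)+j\varepsilon=\Psi(F^jw)$ for some bounded $j$. Hence $w'=F^jw$. It follows that, for large $\rho$, $\Phi_0$ induces a diffeomorphism from a neighbourhood of the end of $\Sigma/F$ onto $\{|\zeta|\ge\rho\}$. The closure of the rest of $\Sigma/F$ is a compact annulus. After increasing $\rho$, we can therefore extend this map to a diffeomorphism $\Sigma/F\to\{|\zeta|\ge1\}$. This defines $\Phi$.

Since $\tau_E=-2\pi x/\varepsilon+\text{const}$, (12) shows that $\tau_\Phi$ is bounded over $K$.

For $0\le x(z)\le1$, the arc $\sigma_z$ consists of a piece $\sigma_{z'}$ with $z'$ in a fixed compact set, possibly followed by the $\Psi$-preimage of a high vertical segment. On the second piece, $x$ is bounded and $|dx|\le dy$. So its turning is bounded, and so is
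$$\int\beta=\int dx-\int e^{-4\pi y}\,dx .$$
This proves (5).

The proof of Theorem D now applies unchanged and gives $g_n/n\to0$ uniformly on $\Sigma$. By (9), $g$ extends continuously to the blown-up circle, so the convergence is uniform on the closed annulus. ∎
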